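# An Encoding Lovász Local Lemma for Parametric Constrained Coding

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lovász Local Lemma is the standard way to show that a parametric constraint admits many legal words, and its algorithmic versions find one such word. A code requires more: an efficient injection of messages into the legal words, with an efficient inverse. We prove that the count promised by the lemma can be attained by a code. For any family of forbidden events satisfying a local-lemma condition with slack, we construct a deterministic encoder and decoder that run in worst-case polynomial time. The number of messages is at least $1-\eta$ times Shearer's bound, the strongest form of the lemma, for any fixed $\eta>0$. This holds even when legal words are exponentially rare, and in regimes where approximately counting them is NP-hard.

As a consequence, a single algorithm achieves asymptotically optimal redundancy for a broad class of local and global constraints on logarithmic-size windows, in every fixed dimension, and for their intersections. Examples include forbidden subarrays, substring-distant words and arrays, and DNA strands that avoid imperfect secondary structures.

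## 1 Introduction

A constrained code translates arbitrary data into words that a storage or communication medium accepts. When the constraint is a fixed list of forbidden substrings, state splitting [ACH83] produces an encoder with rate close to capacity. DNA storage and sequence reconstruction lead instead to *parametric* constraints, which change with the word length $n$ and may relate distant parts of the word.

Such constraints were traditionally treated one at a time by sequence replacement [WI10]. Bar-Lev, Kobovich, Leitersdorf, and Yaakobi [BKLY23] unified these methods by showing that iterating a suitable injective repair step always terminates. With $r$ redundancy symbols over an alphabet of size $q$, their encoder takes at most $q^r$ iterations on average. This gives no efficient bound for individual messages, and it is polynomial only when an inverse-polynomial fraction of all words is legal.

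For more restrictive constraints, the Lovász Local Lemma [EL75] proves that good codes exist [EGYM21, MY21, YP24], but known encoders can fall far short of its bounds. For example, require all substrings of length $\lambda\log_2 n$ of a binary word to be at least a fixed Hamming distance apart, where $1<\lambda<2$. The lemma gives redundancy $n^{2-\lambda+o(1)}$, whereas the encoder of Wei, Schwartz, and Ge [WSG23] uses $\Theta(n/\log n)$.

Existing algorithmic local lemmas do not close this gap. Moser–Tardos resampling [MT10] and its derandomizations [CGH13, Har22] find a single legal word. The closest result to ours is that of Harris and Srinivasan [HS17], who show that the output of resampling has high entropy; it provides neither an injection nor a decoder. Enumerative coding [Cov73, Rya24] provides both, but it must count legal words. For events of probability $p$ and dependency degree $D$, approximate counting is now known to be tractable when $pD^2\lesssim1$ [LWY+26], and it is hard beyond that scale [BGG+19]. Legal words exist up to $pD\lesssim 1$.

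We show that encoding remains tractable almost up to the existence threshold. Our contributions are as follows.

1. **Encoding Local Lemma:** Construction 1 attains Shearer's bound up to a factor $1-\eta$, deterministically and in worst-case polynomial time. For example, it applies to $k$-CNF formulas with $k$ a large constant and at most $2^{(1-\varepsilon)k}$ occurrences per variable. To our knowledge, it is the first general encoding form of the lemma.
2. **Optimal Redundancy:** Construction 2 achieves redundancy at most $\lceil(1+\eta)r^*+\eta\rceil$ for all *window constraints*, where $r^*$ is the information-theoretic optimum. Theorem 4 shows that such a guarantee is NP-hard to provide in the full generality of Construction 1.
3. **Local and Global Constraints:** For each application, checking a probability estimate replaces the design of an encoder. In particular, we close the gap in the example above.

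Section 2 develops the framework. Sections 3 and 4 apply it to local and global constraints, and Section 5 discusses its limits.

## 2 Universal Framework

We first define the constraints, then describe the encoder and decoder, and then prove their correctness and efficiency. The last subsection compares the resulting redundancy with the optimum.

### 2.1 Sparse Channel Constraints

Fix $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. A *code* with $M$ messages for $\mathcal C\subseteq\Sigma^n$ is an injective encoder $\{0,\dots,M-1\}\to\mathcal C$ together with a decoder that inverts it. Its *redundancy* is $r=\lceil n-\log_qM\rceil$. Every code has $r\ge r^*:=n-\log_q|\mathcal C|$.

**Definition 1 (Rule).** A *rule* $A$ consists of a nonempty support $S_A\subseteq[n]$ and a nonempty set $W_A\subseteq\Sigma^{S_A}$. A word *violates* $A$ if its restriction to $S_A$ lies in $W_A$. A uniform word does so with probability $p_A=|W_A|q^{-|S_A|}$. A list $\mathcal F$ of rules defines the set $\mathcal C$ of words that violate none of them.

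A rule *meets* $X\subseteq[n]$ if its support intersects $X$, and two rules *overlap* if their supports intersect. We write $A\ni v$ for $v\in S_A$, and $p_{\min}=\min_Ap_A$.

As usual for deterministic local lemmas, rules are accessed by *counting queries*: given a partial assignment, return the number of its extensions in $W_A$. For supports of size $O(\log n)$, a membership test for $W_A$ suffices.

**Definition 2 (Sparse Constraint).** The list $\mathcal F$ is *$(\varepsilon,\delta)$-sparse* if, for some integer $t\ge1$,
$$|S_A|\le t\log_2(1/p_A)\ \text{ for all }A,\qquad \sum_{A\ni v}p_A^{1-\varepsilon}\le\frac{\delta}{t^2}\ \text{ for all }v\in[n].$$

We always take the least such $t$. For CNF formulas, $t=1$. If $\delta\le1/2$, then $p_A\le1/2$, $t\le n$, and $|\mathcal F|\le n/p_{\min}$.

For $\mathcal U\subseteq\mathcal F$, *Shearer's polynomial* is
$$Z(\mathcal U)=\sum_{\substack{\mathcal I\subseteq\mathcal U\\ \text{pairwise non-overlapping}}}\ \prod_{A\in\mathcal I}(-p_A).$$
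Suppose that numbers $x_A\in[0,1)$ satisfy $p_A\le x_A\prod_B(1-x_B)$, where $B$ ranges over the other rules overlapping $A$. Then [She85, SS05]
$$q^{-n}|\mathcal C|\ \ge\ Z(\mathcal F)\ \ge\ \prod_A(1-x_A).$$
The right-hand side is the classical local-lemma bound. By inclusion–exclusion, the first inequality is an equality whenever distinct overlapping rules cannot be violated together.

If $\sum_{B\text{ overlapping }A}p_B\le\sigma\le1/4$ for every $A$, counting $B=A$, then $x_A=(1+4\sigma)p_A$ is a valid choice. It gives
$$\ln\frac1{Z(\mathcal F)}\le(1+O(\sigma))\sum_Ap_A.\tag{1}$$

We describe sequences of repairs by heaps.

**Definition 3 (Heap).** A *heap* is a finite sequence of rules, called *pieces*, considered up to exchanges of adjacent non-overlapping pieces. One piece is *below* another if a chain of successively later pieces, each overlapping the previous one, leads from the first to the second. For a heap $H$, define
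$$w(H)=\prod_{A\in H}p_A,\qquad \|H\|=\log_2\frac1{w(H)},\qquad \nu(H)=\sum_{A\in H}|S_A|,\qquad S(H)=\bigcup_{A\in H}S_A,$$
counting pieces with multiplicity. We call $\|H\|$ the *size* of $H$. Let $\mathrm{Top}(X)$ be the set of heaps all of whose maximal pieces meet $X$, and define $\mathrm{Bot}(X)$ likewise with minimal pieces. Both contain the empty heap.

Sparsity gives $|S(H)|\le\nu(H)\le t\|H\|$. We use the inversion formula for heaps [Vie86]. If $\mathcal U_X$ consists of the rules of $\mathcal U$ that do not meet $X$, then
$$Z(\mathcal U)\sum_{\substack{H\in\mathrm{Bot}(X)\\ \text{with pieces in }\mathcal U}}w(H)=Z(\mathcal U_X).\tag{2}$$
This is an identity of formal power series in the $p_A$, so it holds numerically whenever the sum converges.

### 2.2 Proposed Construction

We begin with a random process. It writes the word block by block, and after each block it resamples violated rules as in [MT10]. Resampling can be undone from a record of what was overwritten, which is the observation behind Moser's entropy compression argument. We store each record in marked positions of the *next* block. Later repairs may overwrite those positions, but the decoder undoes the later repairs first.

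Two features turn this process into a large code. First, each record is stored at a cost that cancels, up to a fixed amount, the fresh symbols consumed by its repairs, in the spirit of bits-back coding [FH96]. All successful executions then have the *same* probability, and the fixed amounts telescope to Shearer's polynomial.

Second, we bound the conditional probability of failure by a pessimistic estimator [Rag88], built from small witnesses as in [CGH13, Har22]. Since successful executions are equiprobable, the estimator gives lower bounds on their *number*. These bounds replace the exact counts in enumerative coding. Information is similarly embedded along a martingale in proofs of the Kučera–Gács theorem [MM04], and the link between resampling and Shearer's polynomial is due to [KS11].

**Parameters.** Given $\varepsilon,\eta\in(0,1)$, put $\alpha=\varepsilon/4$ and $c=\lceil2q/\alpha\rceil$. Choose an integer $L\ge1$ with $\sum_{i>L}2^{-\alpha i/2}\le\eta/8$, and set
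$$\delta=\frac{\alpha\eta}{16c(L+1)}.$$
For a nonempty $(\varepsilon,\delta)$-sparse list $\mathcal F$, set
$$\gamma=1+\frac{\delta}{t^2},\qquad \Lambda=\left\lceil\frac2\alpha\log_2\frac{8n}{\eta\,p_{\min}}\right\rceil.$$
Every single piece has size between $1$ and $\Lambda$. Since $\gamma^t\le e^\delta\le2^\alpha$, every heap satisfies
$$\gamma^{|S(H)|}\le w(H)^{-\alpha}.\tag{3}$$

**Blocks.** Cut $[n]$ into blocks starting from its right end. The $i$-th block cut has $2ct^2\min\{\Lambda,L+i\}$ positions, except that the last one cut may be shorter. Name the blocks $I_1,\dots,I_J$ from left to right. Let $\mathcal F_s$ be the set of rules supported in $I_1\cup\dots\cup I_s$, with $\mathcal F_0=\emptyset$.

Stage $s$ has the *budget* $L_s=\min\{\Lambda,L+J-s\}$ for $s<J$, and $L_J=0$. For $s<J$ we have $|I_{s+1}|=2ct^2L_s$ and $|I_s|\le4ct^2L_s$. Also $|I_J|\le2ct^2(L+1)$. The choices of $\delta$, $L$, and $\Lambda$ therefore give
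$$\gamma^{|I_s|}\le2^{\alpha L_s/2}\ \ (s<J),\qquad \gamma^{|I_J|}\le1+\frac\eta4,\qquad \sum_{s<J}2^{-\alpha L_s/2}\le\frac\eta4.\tag{4}$$

For $1\le s<J$, divide $I_{s+1}$ into $2tL_s$ groups of $ct$ positions. One position in each group is *marked*, as specified in Lemma 4. The marked positions of $I_{s+1}$ will hold the digits of a *tag*, an integer in $[0,q^{2tL_s})$.

**Records.** Let $\mathcal H_s$ be the set of heaps in $\mathrm{Bot}(I_s)$ with pieces in $\mathcal F_s$ and size at most $L_s$. Put $K_s=\sum_{H\in\mathcal H_s}w(H)$.

A *record* of stage $s$ is a heap $H\in\mathcal H_s$ together with an element of $W_A$ for each piece $A$. For $s<J$, assign consecutive disjoint ranges of tags to the records. A record with heap $H$ receives
$$g_s\,q^{tL_s-\nu(H)}\ \text{ tags},\qquad\text{where } g_s=\lfloor q^{tL_s}/K_s\rfloor.$$
Lemma 2 verifies that this is possible. Finally, put $\theta_s=g_sq^{-tL_s}$ and $N=q^n\prod_{s<J}\theta_s$.

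> **Algorithm 1: Repair Process.** For $s=1,\dots,J$:
>
> 1. If $s>1$, draw a uniform tag from the range of the record of stage $s-1$.
> 2. Write $I_s$ from left to right. Marked positions receive the digits of the tag, most significant first. Other positions receive independent uniform symbols.
> 3. Start with the empty heap $H_s$. While some rule of $\mathcal F_s$ is violated, append the first such rule $A$ to $H_s$. If now $\|H_s\|>L_s$, stop and *fail*. Otherwise, save the contents of $S_A$ and overwrite them, from left to right, with independent uniform symbols.
> 4. The record of stage $s$ is $H_s$ with the saved contents.
>
> If no stage fails, the process *succeeds* and outputs the current word, which lies in $\mathcal C$.

The executions form a finite tree. A node $u$ is the sequence of symbols written so far, and $\Pr[u]>0$ is its probability. The node determines which position is written next, or whether the process has ended.

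**Witnesses.** Call the $i$-th symbol written at position $v$ the content of *cell* $(v,i)$. A heap $D$ assigns cell $(v,i)$ to the $i$-th of its pieces whose support contains $v$. Thus each piece $A$ receives one cell per position of $S_A$, and different pieces receive disjoint cells. The heap *occurs* if the cells of each piece $A$ hold an element of $W_A$.

The set $\mathcal D$ of *witnesses* consists of the heaps $D$ with $\|D\|\le3\Lambda$ of either of two types:

- **Type I:** $D\in\mathrm{Top}(S_A)$ for some rule $A$, and $\|D\|>\Lambda$.
- **Type II:** for some stage $s$, $D$ is a concatenation $GP$, where $P\in\mathrm{Bot}(I_s)$ is nonempty, $G\in\mathrm{Top}(S(P))$, and $\|D\|>L_s$.

Let $\phi_D(u)$ be the probability that $D$ occurs when all cells unwritten at $u$ are filled independently and uniformly. Let $j_D(u)$ be the number of marked positions in $S(D)$ that have not yet been written at $u$. Define
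$$\Psi(u)=\sum_{D\in\mathcal D}q^{j_D(u)}\phi_D(u),\qquad M(u)=\max\Big\{0,\ \big\lceil N\Pr[u]\,(1-\Psi(u))\big\rceil\Big\}.$$
The code has $M=M(\mathrm{root})$ messages. Its encoder and decoder use no randomness.

> **Algorithm 2: Encoder.** Input: $z\in\{0,\dots,M-1\}$.
>
> 1. Start at $u=\mathrm{root}$.
> 2. While $u$ is not a leaf, list its children $u_1,u_2,\dots$ in the order of their last symbols. Find the least $i$ with $z<\sum_{j\le i}M(u_j)$. Subtract $\sum_{j<i}M(u_j)$ from $z$ and move to $u_i$.
> 3. Return the word produced at the leaf.

> **Algorithm 3: Decoder.** Input: a codeword.
>
> 1. Take the record of stage $J$ to be empty.
> 2. For $s=J,\dots,1$, go through the record of stage $s$ from last piece to first. For each piece, note the current contents of its support and replace them by the saved contents. Then note the contents of $I_s$. If $s>1$, read their tag to obtain the record of stage $s-1$.
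> 3. Replay Algorithm 1, using at each position its noted symbols in reverse order.
> 4. Return the sum of the amounts that Algorithm 2 subtracts along this path.

The following statement is our main result.

**Construction 1 (Encoding Local Lemma).** *For every $q\ge2$ and $\varepsilon,\eta\in(0,1)$ there is $\delta>0$ with the following property. For every $(\varepsilon,\delta)$-sparse list $\mathcal F$, Algorithms 2 and 3 form a code for $\mathcal C$ with*
$$M\ \ge\ (1-\eta)\,q^n\,Z(\mathcal F)$$
*messages. Computing $M$, encoding, and decoding are deterministic and take $(n/p_{\min})^{O(1/\varepsilon)}$ time and counting queries in the worst case.*

For comparison, Harris [Har22] finds one legal word in deterministic polynomial time when $1/p_{\min}$ is polynomial and the numbers $p_A^{1-\varepsilon}$ satisfy Shearer's criterion, meaning that they make every $Z(\mathcal U)$ positive. That criterion implies $\sum_{A\ni v}p_A^{1-\varepsilon}<1$. Hence it implies $(\varepsilon/2,\delta)$-sparsity as soon as every $p_A$ is at most $(\delta/t^2)^{2/\varepsilon}$.

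### 2.3 Correctness and Time Complexity

We start with a standard convergence estimate for heaps.

**Lemma 1.** *For every $X\subseteq[n]$, we have $\sum_{H\in\mathrm{Top}(X)}w(H)^{1-3\alpha}\le\gamma^{|X|}$. The same holds for $\mathrm{Bot}(X)$.*

*Proof.* Reversing sequences exchanges the two claims. Let $T_k(X)$ be the first sum restricted to heaps with at most $k$ pieces. We prove $T_k(X)\le\gamma^{|X|}$ by induction on $k$ and then on $|X|$. If $k=0$ or $X=\emptyset$, the sum equals $1$.

Otherwise, fix $v\in X$. A heap in $\mathrm{Top}(X)$ with no maximal piece containing $v$ lies in $\mathrm{Top}(X\setminus\{v\})$. If it has a maximal piece $A\ni v$, deleting that piece leaves a heap in $\mathrm{Top}(X\cup S_A)$. Using $|X\cup S_A|\le|X|-1+|S_A|$ and (3), we get
$$T_k(X)\le\gamma^{|X|-1}\Big(1+\sum_{A\ni v}p_A^{1-3\alpha}\gamma^{|S_A|}\Big)\le\gamma^{|X|-1}\Big(1+\sum_{A\ni v}p_A^{1-\varepsilon}\Big)\le\gamma^{|X|}.\qquad\square$$

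**Lemma 2.** *Algorithm 1 is well defined, and $H_s\in\mathrm{Bot}(I_s)$ at all times, including at failure. Every successful leaf has probability exactly $1/N$, and $N\ge(1-\eta/4)\,q^nZ(\mathcal F)>0$.*

*Proof.* The support of a minimal piece $A$ of $H_s$ is untouched by the earlier repairs of stage $s$. Hence $A$ was already violated just after $I_s$ was written. No rule of $\mathcal F_{s-1}$ was violated at that moment, so $A$ meets $I_s$. Thus $H_s\in\mathrm{Bot}(I_s)$, and a completed stage produces a valid record.

Let $s<J$. A heap $H\in\mathcal H_s$ has $\nu(H)\le tL_s$ and carries $w(H)q^{\nu(H)}$ records. The ranges therefore have integer lengths and use $g_sq^{tL_s}K_s\le q^{2tL_s}$ tags in total. By Lemma 1 and (4), $K_s\le2^{\alpha L_s/2}$, so
$$\theta_s\ge\frac{1-K_sq^{-tL_s}}{K_s}\ge\frac{1-2^{-\alpha L_s/2}}{K_s}>0.\tag{5}$$
In particular, all ranges are nonempty.

Now fix a successful execution. The symbols first written in $I_1$ have probability $q^{-|I_1|}$. Given the past, the repair symbols of stage $s$ have probability $q^{-\nu(H_s)}$, and the symbols first written in $I_{s+1}$ have probability
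$$\frac{q^{-(|I_{s+1}|-2tL_s)}}{g_sq^{tL_s-\nu(H_s)}}=\frac{q^{-|I_{s+1}|}\,q^{\nu(H_s)}}{\theta_s}.$$
The factors $q^{\pm\nu(H_s)}$ cancel for $s<J$, and $H_J$ is empty. The product is $1/N$.

Finally, apply (2) with $\mathcal U=\mathcal F_s$ and $X=I_s$, so that $\mathcal U_X=\mathcal F_{s-1}$. The sum in (2) converges by Lemma 1 and is at least $K_s\ge1$. Starting from $Z(\mathcal F_0)=1$, we obtain $0<Z(\mathcal F_s)\le Z(\mathcal F_{s-1})/K_s$. Hence $Z(\mathcal F)\le\prod_{s<J}K_s^{-1}$. Multiplying the bounds (5) and using (4) gives the bound on $N$. $\square$

**Lemma 3.** *At every failed leaf, some witness has all its cells written and occurs. Hence $\Psi\ge1$ there.*

*Proof.* Suppose stage $s$ fails, and let $H=H_1\cdots H_s$, including the piece that caused the failure. When the $i$-th piece containing $v$ was selected, position $v$ had been written exactly $i$ times. Hence all cells of $H$ are written, and $H$ occurs. The same holds for every downward-closed subheap of $H$, because its pieces receive the same cells as in $H$.

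The *cone* of a piece consists of that piece and all pieces below it. There are two cases.

*Case 1: for some piece, the pieces strictly below it have total size greater than $\Lambda$.* Take the earliest such piece, say a copy of the rule $A$. The cones of all earlier pieces have size at most $2\Lambda$. The pieces strictly below $A$ form the union of the cones of the earlier pieces overlapping $A$. Add these cones one at a time until their union $D$ first has size greater than $\Lambda$. Then $\|D\|\le3\Lambda$, and every maximal piece of $D$ overlaps $A$. So $D$ is a witness of Type I.

*Case 2: there is no such piece.* Then every cone has size at most $2\Lambda$. Add the cones of the pieces of $H_s$ in time order until their union $D$ first has size greater than $L_s$. This happens because $\|H_s\|>L_s$, and then $\|D\|\le L_s+2\Lambda\le3\Lambda$.

Write $D=GP$, where $P$ consists of the pieces from stage $s$. Then $P$ is a nonempty initial segment of $H_s$, so $P\in\mathrm{Bot}(I_s)$. Each maximal piece of $G$ begins an upward chain in $D$ that ends in $P$. By maximality, the next piece of that chain already lies in $P$. Thus $G\in\mathrm{Top}(S(P))$, and $D$ is a witness of Type II. $\square$

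**Lemma 4.** *At every internal node $u$, the conditional expectation of $\Psi$ at the next node is at most $\Psi(u)$. Moreover, the marks can be chosen so that $\Psi(\mathrm{root})\le3\eta/4$.*

*Proof.* Fix a witness $D$, and suppose the next step is the first write to a marked position $v$. If $v\notin S(D)$, the term of $D$ is unchanged. If $v\in S(D)$, then whichever symbol is written, $\phi_D$ grows by a factor of at most $q$ and $j_D$ drops by one. At every other step the symbol is uniform given the past, so $\phi_D$ is preserved in expectation and $j_D$ is unchanged. This proves the first claim.

The set $\mathcal D$ does not depend on the marks, and $\phi_D(\mathrm{root})=w(D)$. Mark an independent uniform position in each group $Q$. Then
$$\mathbb E\,q^{j_D(\mathrm{root})}=\prod_Q\Big(1+\frac{(q-1)|Q\cap S(D)|}{ct}\Big)\le e^{q\|D\|/c}\le w(D)^{-\alpha}.\tag{6}$$
Fix the marks one at a time, never increasing the conditional expectation of $\Psi(\mathrm{root})$. This gives $\Psi(\mathrm{root})\le\sum_{D\in\mathcal D}w(D)^{1-\alpha}$.

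By Lemma 1 and (3), the witnesses of Type I contribute at most
$$\sum_A2^{-2\alpha\Lambda}\gamma^{|S_A|}\le|\mathcal F|\,2^{-\alpha\Lambda}\le\eta/8.$$
For Type II, we apply Lemma 1 first to $G$ and then, after (3), to $P$. The witnesses for stage $s$ contribute at most
$$\begin{aligned}
&2^{-\alpha L_s}\sum_{\emptyset\ne P\in\mathrm{Bot}(I_s)}w(P)^{1-2\alpha}\sum_{G\in\mathrm{Top}(S(P))}w(G)^{1-2\alpha}\\
&\qquad\le2^{-\alpha L_s}\sum_{\emptyset\ne P\in\mathrm{Bot}(I_s)}w(P)^{1-3\alpha}\ \le\ 2^{-\alpha L_s}\big(\gamma^{|I_s|}-1\big).
\end{aligned}$$
By (4), these bounds sum to at most $\eta/4$ over $s<J$, and the bound for $s=J$ is at most $\eta/4$. The total is less than $3\eta/4$. $\square$

**Theorem 1.** *We have $M\ge(1-\eta)q^nZ(\mathcal F)$. On every message, Algorithm 2 reaches a successful leaf, and the final value of $z$ is $0$.*

*Proof.* Lemmas 2 and 4 give $M\ge(1-\eta/4)(1-3\eta/4)q^nZ(\mathcal F)\ge(1-\eta)q^nZ(\mathcal F)$.

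At an internal node $u$ with children $u_i$, Lemma 4 gives
$$N\Pr[u](1-\Psi(u))\le\sum_iN\Pr[u_i](1-\Psi(u_i))\le\sum_iM(u_i).$$
The right-hand side is a nonnegative integer, so $M(u)\le\sum_iM(u_i)$. The encoder can therefore always move, and it maintains $0\le z<M(u)$.

A failed leaf has $M(u)=0$ by Lemma 3, so it is never reached. A successful leaf has $N\Pr[u]=1$ by Lemma 2. Hence $M(u)\le1$ there, which forces $z=0$. $\square$

**Theorem 2.** *Algorithm 3 returns the encoded message.*

*Proof.* We show by downward induction that the decoder begins iteration $s$ with the record of stage $s$, and with the contents of $I_1\cup\dots\cup I_s$ as they were at the end of that stage. This holds for $s=J$, because $H_J$ is empty in a successful execution.

Restoring the saved contents undoes the repairs of stage $s$. The sequence chosen to represent the heap is immaterial, since non-overlapping pieces affect disjoint positions. Afterwards, the earlier blocks are as they were at the end of stage $s-1$, and $I_s$ holds the symbols first written there. If $s>1$, their tag identifies the record of stage $s-1$, because the ranges are disjoint. This completes the induction.

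The decoder thus notes every symbol ever written at each position, in reverse order. Its replay follows the encoder's path. Since the encoder ends with $z=0$, the subtracted amounts sum to the message. $\square$

**Theorem 3.** *Preprocessing, encoding, and decoding take $(n/p_{\min})^{O(1/\varepsilon)}$ time and counting queries.*

*Proof.* We show that everything is polynomial in $n$ and $2^\Lambda=(n/p_{\min})^{O(1/\varepsilon)}$. Represent each heap by its lexicographically least sequence, obtained by repeatedly removing the least minimal piece.

*Listing heaps.* We need the heaps of size at most $3\Lambda$ in $\mathrm{Top}(X)$ or $\mathrm{Bot}(X)$, where $X$ is a support $S_A$, a block $I_s$, or a set $S(P)$ with $\|P\|\le3\Lambda$. In each case $\gamma^{|X|}\le2^\Lambda$ by (3) and (4). By Lemma 1, each list has at most $2^{4\Lambda}$ members.

A list for $\mathrm{Top}(X)$ is closed under deleting a minimal piece. It can therefore be generated from the empty heap by repeatedly prepending a rule, discarding duplicates and nonmembers. For $\mathrm{Bot}(X)$, append instead. This yields $\mathcal D$, every $\mathcal H_s$, and the numbers $K_s$, $g_s$, and $N$.

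*Marks and tags.* The conditional expectations used to choose the marks are sums of products of the form (6). Order the records first by heap and then lexicographically by contents. Counting queries allow ranking and unranking in each $W_A$ [Cov73], so we can pass between a record and its range of tags. The conditional probability of a tag digit is found by counting the integers in an interval that have a given prefix.

*Walking the tree.* Each $\phi_D(u)$ is a product of conditional probabilities, one per piece, and each is given by a counting query. The tree has at most $q$ children per node and depth at most $n+\sum_stL_s\le2n$. Both algorithms thus evaluate $M(\cdot)$ at $O(qn)$ nodes. All numbers involved are rationals of polynomial bit length. $\square$

Theorems 1–3 prove Construction 1.

### 2.4 General Extensions

Shearer's bound can be far below $|\mathcal C|$ when violations come in clusters. For instance, a long run of zeros contains many all-zero windows. We now remove this loss for constraints defined on windows.

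Let the $n$ positions form a $d$-dimensional array. A *window* is an axis-parallel cube in this array, and hence an interval when $d=1$. Suppose the support of a rule $A$ is given as a union of windows. The *risk* $\bar p_A$ is the largest probability of violating $A$ when one of these windows is filled uniformly and all positions outside it are fixed arbitrarily. Averaging gives $p_A\le\bar p_A$.

**Definition 4 (Window Constraint).** Fix integers $d,h\ge1$ and $a\in(0,1)$. Let $\ell=\ell(n)\to\infty$ with $\ell=O(\log n)$. A *window constraint* is an explicit list of rules, each supported on a union of at most $h$ windows of at most $\ell$ positions each, such that
$$\sum_{A\ni v}\bar p_A\le q^{-a\ell}\quad\text{for every position }v.$$

The sums add when lists are combined. Hence the intersection of a fixed number of window constraints, with values of $\ell$ of the same order, is again a window constraint for large $n$.

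**Construction 2 (Optimal Redundancy).** *For every window constraint, every $\eta\in(0,1)$, and all sufficiently large $n$, there is a code with*
$$r\le\big\lceil(1+\eta)\,r^*+\eta\big\rceil$$
*that is constructed, encoded, and decoded in deterministic worst-case polynomial time. Moreover, $r^*\le(1+o(1))\sum_Ap_A/\ln q$.*

*Proof.* We charge each cluster of violations to its first member, a device familiar from Poisson approximation [AGG89]. We then show that Shearer's bound is asymptotically tight for the modified rules. A rule is identified with the event that a uniform word violates it.

*Close rules.* Merge rules that have the same set of windows. This preserves the hypothesis, since risk is subadditive. Call $A$ and $B$ *close* if every window of each intersects the support of the other. This relation is reflexive and symmetric.

Put $b=\lfloor\ell^{1/d}\rfloor$, and let $V_A$ be the set of positions at maximum-norm distance less than $b$ from $S_A$. Then $|V_A|\le h3^d\ell$, and $V_A$ contains the support of every rule close to $A$. Hence at most $\kappa=\ell^{O(1)}$ rules are close to $A$.

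If $V_A\cap V_B\ne\emptyset$, then $S_B$ contains one of the $O(\ell)$ positions within distance $2b$ of $S_A$. Therefore
$$\sum_{B:\,V_B\cap V_A\ne\emptyset}\bar p_B\le\sigma,\qquad\text{where }\sigma=O(\ell q^{-a\ell}).\tag{7}$$
If $A$ and $B$ are not close, one of them has a window disjoint from the support of the other. Conditioning on the positions outside that window gives
$$\Pr[A\cap B]\le p_A\bar p_B+\bar p_Ap_B.\tag{8}$$

*The code.* Order the rules. Let $A'$ be the rule with support $V_A$ that is violated when $A$ is violated and no earlier rule close to $A$ is. The new rules define the same set $\mathcal C$, as is seen from the first violated rule of an illegal word. Discard new rules that are never violated, and put $\mu=\sum_Ap_A$ and $\mu'=\sum_Ap_{A'}$.

Each remaining rule satisfies $q^{-h3^d\ell}\le p_{A'}\le q^{-a\ell}$. Thus $1/p_{\min}$ is polynomial, $t=O(1)$, and counting queries can be answered by enumeration. For $\varepsilon=a/(2h3^d)$, (7) gives
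$$\sum_{A'\ni v}p_{A'}^{1-\varepsilon}\le q^{a\ell/2}\sigma=o(1).$$
Construction 1 therefore applies for large $n$, with $\eta/2$ in place of $\eta$. By (1), Shearer's polynomial $Z'$ of the new list satisfies $\ln(1/Z')\le(1+o(1))\mu'$. Consequently,
$$n-\log_qM\le(1+o(1))\frac{\mu'}{\ln q}+\eta,\qquad r^*\le(1+o(1))\frac{\mu'}{\ln q}.\tag{9}$$
Since $\mu'\le\mu$, this proves the last assertion.

*The converse.* We first compare $\mu$ with $\mu'$. Suppose $A$ is violated, and let $B$ be the earliest violated rule close to $A$. Either $B'$ is violated, or some rule $E$ earlier than $B$ and close to $B$ is violated. In the second case $E$ is not close to $A$, and $V_E\cap V_A\supseteq S_B$. Taking a union bound, summing over $A$, and using (7) and (8), we get $\mu\le\kappa\mu'+2\sigma\mu$. Hence $\mu\le2\kappa\mu'$ for large $n$.

We now use Janson's form of Suen's inequality [Jan98]. Consider events determined by sets of independent variables, and call two distinct events adjacent if their sets intersect. Suppose that their probabilities sum to $\mu'$, and that the neighbors of each event have total probability at most $\sigma$. Then none of the events occurs with probability at most
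$$\exp(-\mu'+\Delta e^{2\sigma}),$$
where $\Delta$ is the sum of the joint probabilities of unordered adjacent pairs.

Apply this to the new rules. If $A\ne B$ are close, then $A'$ and $B'$ are disjoint events. The other adjacent pairs are bounded by (7) and (8), so $\Delta\le\sigma\mu\le2\kappa\sigma\mu'=o(\mu')$. Thus $r^*\ln q\ge(1-o(1))\mu'$, and (9) completes the proof. $\square$

For general sparse constraints, even a constant-factor version of this guarantee is out of reach. The reduction adapts the block gadget of [BGG+19].

**Theorem 4.** *For every integer $K\ge1$ there is $\varepsilon>0$ such that the following problem is NP-hard for every $\delta>0$. Given an explicit binary $(\varepsilon,\delta)$-sparse list with $1/p_{\min}$ polynomial in $n$, output a number $r$ with $r^*\le r\le K(r^*+1)$.*

*Proof.* For $k\ge3$ and $\zeta>0$, it is NP-hard to approximate the size of a minimum vertex cover in a $k$-uniform hypergraph within a factor $k-1-\zeta$ [DGKR05]. Take $k=K+3$, $\varepsilon=1/(2k)$, and a hypergraph on $m>K$ vertices with minimum cover size $\tau^*\ge1$.

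Give each vertex $m^22^b$ private segments of $b$ bits. For each edge and each choice of one segment per vertex of that edge, forbid all the chosen segments from being zero simultaneously. Here $t=1$, and the sum in Definition 2 is at most
$$m^k(m^22^b)^{k-1}2^{-(1-\varepsilon)kb}\le m^{3k}2^{-b/2}.$$
This is at most $\delta$ for a suitable $b=O(\log m)$, and the list then has polynomial size.

A word is legal exactly when the vertices having no zero segment form a cover. Each vertex has this property independently with probability $2^{-y}$, where $y=-m^22^b\log_2(1-2^{-b})\ge m^2$. A single minimum cover and a union bound over all covers give $y\tau^*-m\le r^*\le y\tau^*$. Hence $\tau^*\le(r+m)/y\le(K+1)\tau^*$, which approximates $\tau^*$ within the factor $k-2$. $\square$

## 3 Local Channel Constraints

In this section and the next, *optimal* refers to the redundancy guarantee of Construction 2. All codes are deterministic and run in worst-case polynomial time. Unless stated otherwise, $\ell\to\infty$ and $\ell=O(\log n)$, and $a>0$ is a constant.

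### 3.1 Forbidden Substrings and Subarrays

Forbid a set $W$ of contents in every cube of volume $\ell$. Each rule has one window and risk $|W|q^{-\ell}$, and each position lies in at most $\ell$ rules. Construction 2 therefore gives the following.

**Corollary 1.** *If $|W|\le q^{(1-a)\ell}$, then in every fixed dimension the constraint has an optimal code, and $r^*\le(1+o(1))\,n|W|q^{-\ell}/\ln q$.*

The local construction of [BKLY23] assumes $n|W|q^{-\ell}\le1/q$. In that range Corollary 1 also uses at most one redundancy symbol, because $1/(q\ln q)<1$. It also applies to much smaller windows, where the optimal redundancy grows with $n$.

For a single local constraint in one dimension, transfer matrices already permit enumerative coding at these window lengths. They become superpolynomially large for square arrays and do not handle intersections with global constraints. Corollary 1 covers, for example, the zero-cubes-free arrays of [MY23] for every growing cube volume $O(\log n)$.

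### 3.2 Long Almost-Balanced Windows

Construction 1 also handles windows far longer than $\log n$. For any sufficiently large $\ell\le n$, require every binary substring of length $\ell$ to have weight within $\ell/2\pm\sqrt{2\ell\ln\ell}$.

Standard binomial tail estimates give $\ell^{-O(1)}\le p_A\le2\ell^{-4}$, and counting queries are sums of binomial coefficients. With $t\le\ell$ and $\varepsilon=1/8$, we have $t^2\sum_{A\ni v}p_A^{1-\varepsilon}\le2\ell^{-1/2}$. Construction 1 and (1) then give redundancy at most $1+O(n\ell^{-4})$.

## 4 Global Channel Constraints

We now consider rules that compare two windows anywhere in the word. Write $V=\sum_{i\le\tau}\binom\ell i(q-1)^i$ for the volume of a Hamming ball of radius $\tau=\tau(n)$.

### 4.1 Substring-Distant Words and Arrays

Require the contents of every two distinct cubes of volume $\ell$ to differ in more than $\tau$ positions. For $d=1$, this is the substring-distant constraint used for reconstruction from noisy substrings [MY21, WSG23].

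**Corollary 2.** *If $nV\le q^{(1-a)\ell}$, then in every fixed dimension the constraint has an optimal code, and*
$$r^*\le(1+o(1))\,\frac{n^2V}{2q^\ell\ln q}.$$

*Proof.* Consider windows $Q$ and $Q+z$ with $z\ne0$, and fix all symbols outside $Q$. The map from the contents of $Q$ to the differences $(x_v-x_{v+z}\bmod q)_{v\in Q}$ is a bijection, even if the windows overlap. Indeed, the symbols $x_v$ can be recovered in decreasing order of $\langle v,z\rangle$.

Each rule therefore has probability and risk $Vq^{-\ell}$. There are at most $n^2/2$ rules, and each position lies in at most $\ell n$ of them. Since $\ell nVq^{-\ell}\le q^{-a\ell/2}$ for large $n$, Construction 2 applies. $\square$

For fixed $\tau$ and $\ell=\lceil\lambda\log_qn\rceil$ with $1<\lambda<2$, the redundancy is $O(n^{2-\lambda}\log^\tau n)$. The binary encoder of [WSG23] uses $\Theta(n/\log n)$, and the one-bit encoder of [MY21] requires $\ell>2\log_2 n$.

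The corollary also permits linear distance $\tau=\lfloor\rho\ell\rfloor$, for $\rho<1-1/q$, whenever $\lambda(1-H_q(\rho))>1$. Here $H_q$ is the $q$-ary entropy function. This is the Gilbert–Varshamov condition for the error-correcting code formed by the windows.

### 4.2 Imperfect Secondary Structures

Let $q=4$ and $d=1$. Forbid any substring of length $\ell$ from being within Hamming distance $\tau$ of the reverse complement of another, whether or not the two overlap. The exact case $\tau=0$ is treated in [BKLY23] for $\ell\ge2\lceil\log_qn\rceil+2$. An encoder of asymptotically full rate against imperfect structures appears in [YP24].

**Corollary 3.** *If $nV\le q^{(1-a)\ell}$ and $V\le q^{(1/2-a)\ell}$, then this constraint has an optimal code.*

*Proof.* A rule on two disjoint substrings has risk $Vq^{-\ell}$, and each position lies in at most $\ell n$ such rules.

Regard two overlapping substrings as a single window of length less than $2\ell$. The $\ell$ comparisons pair positions by a reflection, so they include at least $(\ell-1)/2$ disjoint pairs of distinct positions. These pairs are complementary independently, each with probability $1/q$. The risk is therefore at most $Vq^{-(\ell-1)/2}$. Each position lies in at most $2\ell^2$ such rules.

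The total risk at a position is $O(\ell^2q^{-a\ell})$, so Construction 2 applies with windows of at most $2\ell$ positions. $\square$

Since window constraints are closed under intersection, the constraints of Corollaries 1–3 can be imposed together when their window lengths have the same order. The resulting code is optimal for the intersection itself.

## 5 Conclusion

We have shown that the legal words guaranteed by the Lovász Local Lemma can be indexed and recovered efficiently, and without randomness. The code attains Shearer's bound for all sparse constraints and asymptotically optimal redundancy for all window constraints.

The result has three limitations. The polynomial running times have large exponents, so the algorithms are not yet practical. The slack $\varepsilon$ excludes pairwise constraints with $\ell=\log_qn+O(\log\log n)$, which some specialized encoders reach with larger redundancy [EGYM21, WSG23]. Finally, the threshold $\delta/t^2$ excludes rules of large probability on large supports, such as the global almost-balanced constraint of [BKLY23]. Whether Shearer's bound can be attained by an efficient code throughout the region where the local lemma applies remains open.
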